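# Ample line bundles for compact moment map quotients

Claude

*Autonomous unpublished manuscript*

Let a complex reductive group $G$ with maximal compact subgroup $K$ act algebraically on a complex variety $X$. There are two standard ways to select an open subset of $X$ which has a quotient. A $G$-line bundle $L$ determines Mumford's semistable set $X(L)$ (see [M-F-K]). A moment map $\mu:X\to\mathfrak k^*$ for a $K$-invariant Kähler structure $\omega$ determines the set
$$X(\mu)=\{x\in X;\ \overline{G\cdot x}\cap\mu^{-1}(0)\neq\emptyset\}.$$

Heinzner and Migliorini [H-M] proved that, for $X$ smooth and projective, every $X(\mu)$ is of the form $X(L)$ with $L$ very ample. The strongest later results known to us are those of Greb ([G1], [G2]). He assumes that $\mu^{-1}(0)$ is compact and non-empty and that $X$ has *1-rational singularities*, i.e., $X$ is normal and $R^1p_*\mathcal O=0$ for a resolution $p$. He shows that the quotient is then projective and that $X(\mu)$ is the semistable set of a linearised *Weil divisor*. He obtains an ample line bundle when $X$ is projective and $G$ is connected and semisimple ([G2], Cor. 11.6). For integral forms on manifolds see also [S].

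We show that a line bundle always exists under Greb's hypotheses. On a smooth variety they even give the full conclusion of [H-M].

**Semistability Theorem.** *Let $X$ be an irreducible $G$-variety with 1-rational singularities, $\omega$ a smooth $K$-invariant Kähler structure on $X$ and $\mu$ an equivariant moment map. Assume that $\mu^{-1}(0)$ is compact and non-empty, or that $X$ is complete. Then there is a $G$-line bundle $L$ over $X$ with*
$$X(\mu)=X(L).$$
*The bundle $L$ can be chosen very ample in each of the following cases.*

(a) *$X$ is smooth or, more generally, has only quotient singularities outside a finite set.*

(b) *$\mu$ is proper.*

Quasi-projectivity of $X$ is part of the conclusion in (a) and (b). In case (a) nothing is assumed about the behaviour of $\omega$ or $\mu$ at infinity. Case (b) covers every complete variety with 1-rational singularities and every reductive group.

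The theorem of [H-M] does not extend to all normal projective varieties. In sec. 10 we give a normal projective surface on which some $X(\mu)$ is not the semistable set of any line bundle. We also give a normal projective fourfold with a non-projective moment map quotient.

One case is left open. If $\mu$ is not proper and the non-quotient singularities form a set of positive dimension, we obtain $L$ but do not know whether it can be chosen ample.

## 1. Mumford quotients

Varieties are separated and, unless otherwise stated, irreducible. Curves are complete, resolutions are projective morphisms, and "open" refers to the classical topology.

For a section $s$ of a line bundle put $X_s=\{s\ne0\}$. A line bundle $L$ is ample if $X$ is covered by affine sets $X_s$, where $s$ is a section of a positive power of $L$. For a $G$-line bundle, $X(L)$ is the union of the affine sets $X_s$ with $s$ invariant. It does not change if $L$ is replaced by a positive power.

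If $\Lambda$ is a $G$-invariant Cartier divisor on a normal $G$-variety, the action on rational functions makes $\mathcal O(\Lambda)$ a $G$-line bundle. Our divisors will be constructed on a resolution, and they descend by the following known fact (cf. [K-M], 12.1.4).

**Lemma.** *Let $p:\tilde Z\to Z$ be a resolution of a variety with 1-rational singularities. If a $\mathbb Q$-divisor (resp. $\mathbb R$-divisor) $N$ on $\tilde Z$ has degree zero on all contracted curves, then it is the pull back of a $\mathbb Q$-Cartier (resp. $\mathbb R$-Cartier) divisor.*

*Proof.* The condition on the coefficients of $N$ is rational and linear, so we may assume that $N$ is integral. By the exponential sequence, $(R^1p_*\mathcal O^*)_z$ injects into $H^2(p^{-1}(z),\mathbb Z)$. A numerically trivial line bundle on a projective scheme has torsion Chern class. Hence a multiple of $N$ is principal over an open neighbourhood of $z$. Thus $p_*N$ is $\mathbb Q$-Cartier and $N=p^*p_*N$. $\square$

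## 2. Moment map quotients

Put $dd^c=\frac i\pi\partial\bar\partial$. A *Kähler structure* $\theta$ is given by local continuous strictly plurisubharmonic potentials with pluriharmonic differences. Here "strictly" means that plurisubharmonicity survives small smooth perturbations with compact support. The structure is *smooth* if its potentials are. The differences of the potentials define a real cohomology class, whose degree on a curve $C$ is denoted by $\theta\cdot C$.

We scale moment maps so that a $K$-invariant potential $\rho$ gives the moment map $\mu^\rho_\xi(x)=\frac d{dt}\big|_0\,\rho(\exp(it\xi)\cdot x)$. Two theorems will be used throughout.

**Theorem 1** ([H-L], [H-H-L], [H-H]). *Let $G$ act holomorphically on a complex space $Z$ with a smooth $K$-invariant Kähler structure $\omega$ and moment map $\mu$.*

(i) *The set $Z(\mu)$ is open and has a semistable quotient $\pi:Z(\mu)\to Z(\mu)/\!/G\cong\mu^{-1}(0)/K$. The closed orbits in $Z(\mu)$ are those which meet $\mu^{-1}(0)$.*

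(ii) *The quotient is covered by open sets $Q_0$ such that $\omega=dd^c\rho$ and $\mu=\mu^\rho$ on $\pi^{-1}(Q_0)$ for a smooth $K$-invariant function $\rho$.*

(iii) *Any such $\rho$ attains its minimum $\bar\rho(q)$ on $\pi^{-1}(q)$ exactly at the zeros of $\mu$. The functions $\bar\rho$ are the potentials of a Kähler structure on the quotient, called the reduced structure.*

**Theorem 2** ([G1], [G2]). *Suppose in addition that $Z$ is an algebraic $G$-variety with 1-rational singularities, whose components are permuted transitively by $G$, and that $\mu^{-1}(0)$ is compact and non-empty. Then $Z(\mu)$ is Zariski open, $\pi$ is an algebraic good quotient, and $Z(\mu)/\!/G$ is a projective variety with 1-rational singularities.*

Fix an invariant inner product on $\mathfrak k$. Then $K\backslash G$ is a Hadamard manifold with geodesics $K\exp(it\xi)g$. For $g=k\exp i\xi$ put $|g|=|\xi|$, which is the distance from $Ke$ to $Kg$. The Kempf–Ness function (see [Mu]) is
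$$\Psi(x,g)=\int_0^1\mu_\xi(\exp(it\xi)\cdot x)\,dt .$$
The function $\Psi(x,\cdot)$ is convex on $K\backslash G$, and its derivative along $K\exp(it\xi)g$ at $t=0$ is $\mu_\xi(g\cdot x)$. In particular
$$\Psi(x,g)\ge-|\mu(x)|\,|g|.\tag{1}$$

## 3. The main result

In secs. 3–7 the data $X,\omega,\mu$ are as in the Semistability Theorem, and $M=\mu^{-1}(0)$ is compact and non-empty. We write $U=X(\mu)$ and $\pi:U\to Q$ for the quotient, and $\omega_Q$ for the reduced structure.

The proof is based on the function
$$\varphi(x)=-\inf_{g\in G}\Psi(x,g),\qquad x\in U.$$
In the notation of Theorem 1 we have $\varphi=\rho-\bar\rho\circ\pi$. Hence $\varphi$ is continuous, non-negative and $K$-invariant, with zero set $M$, and
$$\omega=\pi^*\omega_Q+dd^c\varphi,\qquad \varphi(g\cdot x)=\varphi(x)+\Psi(x,g).$$

The poles of $\varphi$ along $X\setminus U$ define a real divisor $\Lambda$, and $L$ is a rational approximation of it (secs. 4 and 5). To prove ampleness we replace $\varphi$ by a function of logarithmic growth at infinity (sec. 6). For proper $\mu$ this gives a Kähler structure on a completion of $X$ (sec. 7). In general it gives only a positive current, whose base locus has to be controlled (secs. 8 and 9).

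**Lemma.** *The function $\varphi:U\to[0,\infty)$ is proper.*

*Proof.* Let $S$ be a compact $K$-stable neighbourhood of $M$ in $U$, and choose $c>0$ with $\varphi>c$ on $\partial S$. For $x\in U$ the function $f(Kg)=\varphi(g\cdot x)$ is convex, so $\{f\le c\}$ is connected. Since $\overline{G\cdot x}$ meets $M$, this set contains a point $Kg$ with $g\cdot x\in S$. Hence all of its points have this property. It follows that $\{\varphi\le c\}\subset S$. In particular $|\mu|\ge\varepsilon>0$ on the compact set $\{\varphi=c\}$.

Suppose that $\varphi(x)>c$, and let $Kg$ be the point of $\{f\le c\}$ nearest to $Ke$. The geodesic from $Kg$ to $Ke$ starts in the direction of the gradient of $f$, which has length $|\mu(g\cdot x)|\ge\varepsilon$. By convexity, $\varphi(x)\ge c+\varepsilon|g|$. Thus $\{\varphi\le a\}$ lies in the compact set $\{g^{-1};\ |g|\le a/\varepsilon\}\cdot S$. $\square$

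## 4. Divisors associated to Kähler structures

The first step goes back to Moishezon (cf. [H-M], sec. 10, and [N]).

**Lemma.** *Let $\theta$ be a Kähler structure on a projective variety $Z$ with 1-rational singularities. There is an $\mathbb R$-Cartier divisor $A$ with $A\cdot C=\theta\cdot C$ for all curves $C$, and every such divisor is ample.*

*Proof.* On a resolution of $Z$, numerical and homological equivalence agree for real 1-cycles. Hence some $\mathbb R$-divisor has the same degrees as the pull back of $\theta$. It descends to $Z$ by sec. 1. If $H$ is a hyperplane section and $\varepsilon>0$ is small, then $\theta-\varepsilon\omega_{FS}$ is positive. Thus $A-\varepsilon H$ is nef, and $A$ is ample. $\square$

From now on $A$ denotes a fixed divisor of this kind for $(Q,\omega_Q)$.

**Proposition.** *Let $Z$ be a variety with 1-rational singularities which contains $U$ as a Zariski open subset. Let $\theta$ be a Kähler structure on $Z$ such that $\theta=\pi^*\omega_Q+dd^c\psi$ on $U$, with $\psi\ge0$ continuous. Let $p:\tilde Z\to Z$ be a resolution such that $\pi\circ p$ extends to a morphism $q:\tilde Z\to Q$ and $p^{-1}(Z\setminus U)$ is a union of prime divisors $D_i$, with local equations $f_i$.*

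*Then there are an effective $\mathbb R$-divisor $\Delta=\sum a_iD_i$ and an $\mathbb R$-Cartier divisor $\Lambda$ on $Z$ with the following properties.*

(i) *The functions $\bar\rho\circ q+\psi\circ p+\sum a_i\log|f_i|$ extend to continuous local potentials of $p^*\theta$.*

(ii) *$p^*\Lambda=q^*A+\Delta$, and $\Lambda\cdot C=\theta\cdot C$ for all curves $C\subset Z$.*

*Proof.* Let $\tau$ be a local potential of $p^*\theta$. The function $u=\tau-\bar\rho\circ q-\psi\circ p$ is pluriharmonic outside $\bigcup D_i$. It is locally bounded above because $\psi\ge 0$, so it extends to a plurisubharmonic function.

The closed positive current $dd^cu$ is independent of the choice of $\tau$ and $\bar\rho$, and it is supported on $\bigcup D_i$. It is therefore the current of an effective divisor $\Delta=\sum a_iD_i$. Thus $u-\sum a_i\log|f_i|$ is pluriharmonic, which proves (i).

By (i) we have $[p^*\theta]=[q^*\omega_Q]+[\Delta]$ in $H^2(\tilde Z,\mathbb R)$. Hence $q^*A+\Delta$ has the same degree as $p^*\theta$ on every curve. This degree is zero on contracted curves, and (ii) follows from sec. 1. $\square$

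*Remark.* Near a general point of $D_i$ we have $\psi\circ p=-a_i\log|f_i|+O(1)$. Moreover $\Lambda=p_*(q^*A+\Delta)$, and $p$ is an isomorphism outside a subset of codimension at least two in $Z$. So $\Lambda$ is determined by the growth of $\psi$ along the prime divisors of $Z$.

## 5. Construction of the line bundle

Apply sec. 4 to $(X,\omega,\varphi)$, with $p:\tilde X\to X$ a $G$-equivariant resolution. From now on $\Delta$ and $\Lambda$ denote the resulting divisors. Since $\varphi$ is $K$-invariant, $\Delta$ is $G$-invariant. Since $\varphi$ is proper on $U$, the function $\varphi\circ p$ is unbounded near every point of every $D_i$. Therefore *all coefficients $a_i$ are positive*.

Fix finitely many Cartier divisors on $Q$ whose real span contains $A$. Let $W$ be the vector space of pairs $w=(A',\Delta')$ such that

- $A'$ lies in this span,
- $\Delta'$ is a $G$-invariant real combination of the $D_i$,
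- $q^*A'+\Delta'$ has degree zero on the curves contracted by $p$.

This space is finite dimensional, is defined over $\mathbb Q$, and contains $w_0=(A,\Delta)$. By sec. 1 the equation $p^*\Lambda_w=q^*A'+\Delta'$ defines $G$-invariant $\mathbb R$-Cartier divisors $\Lambda_w$ on $X$. They depend linearly on $w$ and are $\mathbb Q$-Cartier for rational $w$. For rational $w$ put $L_w=\mathcal O(m\Lambda_w)$, with $m>0$ sufficiently divisible.

**Proposition.** *If $w\in W$ is rational and close to $w_0$, then $X(L_w)=U$.*

*Proof.* For such $w=(A',\Delta')$, the divisor $A'$ is ample and all coefficients of $\Delta'$ are positive. Since $\pi$ is a good quotient, the invariant sections of $L_w^k$ over $U$ are the pull backs $s=\pi^*\sigma$ of the sections $\sigma$ of $\mathcal O_Q(kmA')$.

If $\sigma\neq0$ has zero divisor $N$, then the divisor of $p^*s$ on $\tilde X$ is $q^*N+km\Delta'$. Hence $s$ extends to $X$ and vanishes on all of $X\setminus U$. Thus $X_s=\pi^{-1}(Q_\sigma)$. These sets are affine and their union is $U$. $\square$

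It remains to prove, in cases (a) and (b), the following statement.

$(*)$ *$L_w$ is ample for every rational $w\in W$ close to $w_0$.*

## 6. Cutting off the moment map

We use a form of symplectic cutting (cf. [L], [M-T]). Choose a $G$-module $V_0$, unitary for $K$, with a closed free orbit $G\cdot v_0\cong G$ whose closure $\bar G$ in $\mathbb P(\mathbb C\oplus V_0)$ is smooth.

To obtain one, start with any closed free orbit in a $G$-module and resolve its projective closure equivariantly. A suitable combination of the hyperplane at infinity and the exceptional divisors is invariant, effective and very ample, and its support is the boundary. Its sections give the required embedding.

The Fubini–Study form and its standard moment map $\nu$ are given on $G$ by the potential
$$h(g)=\tfrac12\log(1+\|g\cdot v_0\|^2)\ge0 .$$
The matrix entries of $g$ and $g^{-1}$ in a faithful representation are polynomials in $g\cdot v_0$. Hence there are constants $c_1,c_2>0$ with
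$$h(g)\ge c_1|g|-c_2 .\tag{2}$$

For $R>0$ consider the diagonal action on $X\times\bar G$, with Kähler structure $\omega+R\,\omega_{FS}$ and moment map $\mu_R=\mu+R\nu$. Let $X_R$ be the set of $x\in X$ for which
$$F_x(g)=\Psi(x,g)+Rh(g)$$
is an exhaustion of $G$. For $x\in U$ put
$$\psi_R(x)=\min_{g\in G}\big(\varphi(g\cdot x)+Rh(g)\big).$$

**Lemma.**

(i) *The sets $X_R$ are open, contain $U$, increase with $R$ and cover $X$.*

(ii) *There is a Kähler structure $\omega_R$ on $X_R$ with $\omega_R=\pi^*\omega_Q+dd^c\psi_R$ on $U$.*

(iii) *We have $0\le\psi_R\le\varphi+Rh(e)$, and $\psi_R-\varphi$ is bounded near every point of $X_R$.*

(iv) *There is a locally bounded semialgebraic function $n:U\to[1,\infty)$ with $\psi_R\le R\log n+\mathrm{const}$.*

*Proof.* The function $F_x$ is strictly convex on $K\backslash G$. It is therefore an exhaustion if and only if it has a critical point, i.e., if and only if $G\cdot(x,e)$ meets $\mu_R^{-1}(0)$. All orbits in $X\times G$ are closed. Hence
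$$(X\times G)(\mu_R)=G\cdot(X_R\times\{e\}),$$
and the quotient of this set is $X_R$. By Theorem 1, $X_R$ is open and carries a reduced structure $\omega_R$.

For $x\in U$ we have $\Psi(x,\cdot)\ge-\varphi(x)$, so $U\subset X_R$. The sets $X_R$ increase because $h\ge0$. By (1) and (2), $X_R$ contains $\{|\mu|<c_1R\}$. This proves (i).

On $\pi^{-1}(Q_0)\times G$ both the Kähler structure and $\mu_R$ are given by $\rho+Rh$. The minimum of this function on $G\cdot(x,e)$ is $\bar\rho(\pi(x))+\psi_R(x)$. Thus (ii) follows from Theorem 1 (iii).

The inequalities in (iii) are clear, and $\psi_R(x)-\varphi(x)=\min F_x$. For $x_0\in X_R$ choose a ball about $Ke$ on whose boundary $F_{x_0}>F_{x_0}(e)$. The same inequality holds for $F_x$ if $x$ is close to $x_0$. By convexity, $F_x$ then attains its minimum in this ball. This proves (iii).

For (iv), let $S$ be a compact semialgebraic neighbourhood of $M$ in $U$, and put
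$$n(x)=\inf\{e^{h(g)};\ g\cdot x\in S\}.$$
This function is semialgebraic. It is locally bounded because every orbit in $U$ meets the interior of $S$. Finally $\psi_R\le R\log n+\max_S\varphi$. $\square$

## 7. The proper case

**Proposition.** *If $\mu$ is proper, then $(*)$ holds.*

*Proof.* The zero fibre of $\mu_R$ in $X\times\bar G$ is now compact, and it is non-empty by sec. 6. By Theorem 2 the set $U_R=(X\times\bar G)(\mu_R)$ is Zariski open. Its good quotient $\pi_R:U_R\to\hat X_R$ is projective and has 1-rational singularities.

An orbit in $X\times G$ which meets $\mu_R^{-1}(0)$ is closed in $U_R$ and has maximal dimension, so it is a whole fibre of $\pi_R$. Conversely, a fibre contained in $X\times G$ is a single orbit, and it meets $\mu_R^{-1}(0)$. Thus $G\cdot(X_R\times\{e\})$ is the complement in $U_R$ of the saturation of the closed invariant subset $U_R\setminus(X\times G)$.

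It follows that $X_R$ is Zariski open both in $X$ and in $\hat X_R$. The reduced structure of $\hat X_R$ extends $\omega_R$. Since the $X_R$ increase and cover the Noetherian space $X$, we may fix $R$ with $X_R=X$.

Apply the Proposition in sec. 4 to $\hat X_R$, its reduced structure and $\psi_R$. The resulting divisor $\hat\Lambda$ is ample by the Lemma in sec. 4. Since $\psi_R-\varphi$ is locally bounded on $X$, the Remark there gives $\hat\Lambda|_X=\Lambda$. Hence $\Lambda=\sum c_iH_i$ with $c_i>0$ and ample Cartier divisors $H_i$ on $X$.

Write $\Lambda_w-\Lambda=\sum t_jN_j$ with fixed Cartier divisors $N_j$, where $t_j\to0$ as $w\to w_0$. For large $m$ all the divisors $mH_1\pm N_j$ are ample. So, for $w$ close to $w_0$, the divisor $\Lambda_w$ is a positive real combination of ample Cartier divisors. If $w$ is rational, the coefficients can be chosen rational, and $L_w$ is ample. $\square$

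## 8. Currents and base loci

Let $D$ be an $\mathbb R$-Cartier divisor on a normal projective variety $Y$. Its augmented base locus $\mathbf B_+(D)$ is the intersection of the supports of the effective $\mathbb R$-Cartier divisors $N$ for which $D-N$ is ample. We need three known facts.

(B1) If $D'$ is numerically close to $D$, then $\mathbf B_+(D')\subset\mathbf B_+(D)$ ([E1], sec. 1). Moreover $\mathbf B_+(D)$ has no isolated points. This is [E2], Prop. 1.1, whose proof by Zariski's theorem applies verbatim to normal varieties.

(B2) Let $Y$ be smooth and $y\in Y$. The moving Seshadri constant $\epsilon(\|D\|;y)$ is defined to be zero if $y\in\mathbf B_+(D)$. Otherwise it is the supremum of the Seshadri constants at $y$ of the ample $\mathbb Q$-divisors $\tau^*D-N$. Here $\tau$ is a resolution which is an isomorphism near $y$, and $N$ is effective and avoids $y$. This constant is continuous in $D$ on all of $N^1(Y)_{\mathbb R}$ ([E2], Thm. 6.2).

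(B3) On a compact Kähler manifold, let $T$ be a closed $(1,1)$-current which dominates a Kähler form and is smooth near a compact set $E$. Then there is a composition $\tau$ of blow-ups, with smooth centres away from $E$, such that $\tau^*[T]$ is the sum of a Kähler class and an effective $\mathbb R$-divisor disjoint from $E$. This is Demailly's regularisation theorem [D] combined with resolution of singularities.

**Proposition.** *Let $r:V\to Y$ be a resolution and $T$ a closed positive $(1,1)$-current on $V$ with $[T]\cdot C=r^*D\cdot C$ for all curves $C$. Suppose that, over an open set $\Omega\subset Y$, the current $T$ is the pull back of a Kähler structure $\theta$. If $\Omega$ has only quotient singularities outside a finite set, then $\Omega\cap\mathbf B_+(D)=\emptyset$.*

*Proof.* By (B1) it suffices to consider a point $y\in\Omega$ which is smooth or a quotient singularity. An affine neighbourhood of $y$ is then the image of a smooth variety under a finite morphism ([K-V], Thm. 1, applied to the associated orbifold). Hence there are morphisms $V'\to Y'\to Y$ with the following properties: $Y'$ is normal, $Y'\to Y$ is finite and surjective, and $V'\to Y'$ is a resolution which is an isomorphism over a neighbourhood of $y$. Let $f:V'\to Y$ be the composition, and put $D'=f^*D$.

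Pull $T$ back to a smooth modification of $V'$ which dominates $V$, and push it forward to $V'$. The result is a closed positive current $T'$ which equals $f^*\theta$ over $\Omega$. By the projection formula it has the same degrees on curves as $D'$.

*Claim.* No point $y'\in f^{-1}(y)$ lies in $\mathbf B_+(D')$.

Let $z$ be a local embedding of $Y$ centred at $y$, and $\chi$ a cut-off function equal to 1 near $y$. For small $\delta>0$ the current
$$T'+2\delta\,dd^c\big((\chi\log|z|)\circ f\big)$$
is positive. Take coordinates $\zeta$ centred at $y'$. A local potential $u$ of this current is continuous for $\zeta\ne0$ and satisfies $u\le2\delta\log|\zeta|+O(1)$.

In a small ball replace $u$ by $\max(u,\delta\log|\zeta|-c)$. For large $c$ this changes nothing near the boundary of the ball. We obtain a positive current $T''$, cohomologous to $T'$, which equals $\delta\,dd^c\log|\zeta|$ near $y'$. Let $\sigma$ be the blow-up of $y'$, with exceptional divisor $E$. Then $\sigma^*T''-\delta E$ is positive, and it is smooth near $E$.

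Let $H'$ be ample on $V'$ and let $t>0$. For small $\delta'>0$ the class $t\sigma^*H'-\delta'E$ contains a Kähler form. Add this form to $\sigma^*T''-\delta E$ and apply (B3).

The centres of the blow-ups avoid $E$, so these blow-ups can be carried out before $\sigma$. We obtain a resolution $\tau:V_t\to V'$, which is an isomorphism near $y'$, and an effective $\mathbb R$-divisor $N$ avoiding $y'$, with the following property. If $A_t=\tau^*(D'+tH')-N$, then on the blow-up of $V_t$ at $y'$ the divisor
$$\sigma^*A_t-(\delta+\delta')E$$
has the same degrees on curves as a Kähler class. It is therefore ample. Consequently $A_t$ is ample, and its Seshadri constant at $y'$ exceeds $\delta$.

By moving a small effective divisor avoiding $y'$ from $A_t$ to $N$, we may assume that $A_t$ is rational. Thus $\epsilon(\|D'+tH'\|;y')\ge\delta$ for all $t>0$. By (B2) we get $\epsilon(\|D'\|;y')\ge\delta$, which proves the claim.

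Now choose a small ample $\mathbb R$-Cartier divisor $H$ on $Y$ such that $D-H$ is rational. By the claim and (B1), some multiple of $f^*(D-H)$ has a section without zeros on the finite set $f^{-1}(y)$. This section descends to $Y'$. Its norm is a section of a multiple of $D-H$ which does not vanish at $y$. Hence $y\notin\mathbf B_+(D)$. $\square$

## 9. Proof of the Semistability Theorem

We return to the setting of secs. 3–6.

**Proposition.** *If $X$ has only quotient singularities outside a finite set, then $(*)$ holds.*

*Proof.* Fix $x\in X$, an affine neighbourhood $X_0$ of $x$, and $R$ with $x\in X_R$.

By Nagata's theorem and Chow's lemma there are a normal projective variety $Y$, a Zariski open set $Y^0\subset Y$, and a proper birational morphism $Y^0\to X$ which is an isomorphism over $X_0$. After normalised blow-ups with centres outside $Y^0$, we may assume two further properties:

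- $Y\setminus Y^0$ is the support of an effective Cartier divisor $B$;
- the pull backs of the $\Lambda_w$ extend to $\mathbb R$-Cartier divisors $\bar\Lambda_w$ on $Y$, which are linear in $w$ and rational for rational $w$.

Let $r:V\to Y$ be a resolution such that $V^0=r^{-1}(Y^0)\to X$ factors through $\tilde X$ and $q$ extends to $V$. Let $V_U\subset V^0$ be the preimage of $U$. Functions on $U$ are also regarded as functions on $V_U$. For an integer $b>0$ put
$$D=\bar\Lambda_{w_0}+bB,\qquad r^*D-q^*A=\sum_j b_jE_j .$$
On $V^0$ the last divisor is the pull back of $\Delta$, so the $E_j$ do not meet $V_U$. With local equations $e_j$ of the $E_j$, consider the functions
$$u=\bar\rho\circ q+\psi_R+\sum_j b_j\log|e_j| .$$
On $V_U$ they are local potentials of the pull back of $\omega_R$, and hence plurisubharmonic.

*Claim.* For large $b$ they extend plurisubharmonically across $V\setminus V_U$.

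On $V^0$, replacing $\psi_R$ by $\varphi$ in $u$ gives a continuous potential of the pull back of $\omega$, by sec. 4. Since $\psi_R\le\varphi+Rh(e)$, the function $u$ is locally bounded above near points of $V^0$, and it extends there.

To treat the boundary, embed $V$ as a compact real algebraic set in a Euclidean space, and let $d$ be the distance to $V\setminus V_U$. With $n$ as in sec. 6, the function $t\mapsto\sup\{n(v);\ d(v)\ge t\}$ is finite and semialgebraic for small $t>0$. It is therefore bounded by a power of $1/t$. It follows that
$$\psi_R\le c-c'\log d$$
for some constants $c,c'$. So, for large $b$, the function $u$ is locally bounded above at each point of $V\setminus V^0$ which is a smooth point of the hypersurface $V\setminus V_U$. The remaining set has codimension at least two, and plurisubharmonic functions extend across such sets. This proves the claim.

The currents $dd^cu$ patch together to a closed positive current $T$ on $V$ in the class $[q^*\omega_Q]+\sum b_j[E_j]$. Thus $T$ has the same degrees on curves as $r^*D$. Over $X_R$ the functions $u$ are locally bounded, by part (iii) of the Lemma in sec. 6. Hence $T$ equals the pull back of $\omega_R$ over all of $X_R$. Applying sec. 8 with $\Omega=X_0\cap X_R$, we find that
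$$X_1=X_0\setminus\mathbf B_+(D)$$
is a Zariski neighbourhood of $x$.

Let $w$ be rational and close to $w_0$. By (B1), $X_1$ is disjoint from $\mathbf B_+(\bar\Lambda_w+bB)$. So, for any $y\in X_1$, the divisor $\bar\Lambda_w+bB$ is the sum of an ample $\mathbb Q$-divisor and an effective one avoiding $y$. Some multiple of it therefore has a section $s$ which vanishes on $Y\setminus X_0$ but not at $y$. The restriction of $s$ to $Y^0$ descends to a section of a power of $L_w$ on $X$. The set $X_s=(X_0)_s$ is affine and contains $y$.

Finitely many of the sets $X_1$ cover $X$. If $w$ is rational and lies in the corresponding finitely many neighbourhoods of $w_0$, then $L_w$ is ample. $\square$

The assumption on quotient singularities entered only through sec. 8.

*Proof of the Semistability Theorem.* Suppose first that $\mu^{-1}(0)$ is compact and non-empty. Rational points are dense in $W$, so sec. 5 gives $w$ with $X(L_w)=X(\mu)$. In case (a) the Proposition above, and in case (b) the Proposition in sec. 7, show that $L_w$ can be taken ample. A power of it is then very ample.

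It remains to treat a complete variety $X$ with $\mu^{-1}(0)=\emptyset$. Put $P=\mathbb P(\mathbb C\oplus V_0)$, as in sec. 6. At a minimum of $h$ the moment map $\nu$ vanishes, and it is a submersion there because the orbit is free. Thus $\nu(P)$ is a neighbourhood of $0$. For large $R$ the moment map $\mu'=\mu+R\nu$ on $X'=X\times P$ therefore has a zero.

By case (b), $X'(\mu')=X'(L')$ for a very ample $G$-line bundle $L'$. Identify $X$ with $X\times\{0\}$, where $0\in V_0$, and put $L=L'|_X$. Since $\nu(0)=0$, we have $X(\mu)=X\cap X'(\mu')$. Since $X'$ is projective and $G$ is reductive, we have $X(L)=X\cap X'(L')$. Hence $X(\mu)=X(L)$. $\square$

The theorem has a converse, which gives an algebraic description of all compact moment map quotients in case (a).

**Corollary.** *Let $X$ be a $G$-variety with 1-rational singularities, all but finitely many of which are quotient singularities. For a non-empty subset $U\subset X$ the following are equivalent.*

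(i) *$U=X(\mu)$ for some Kähler structure and moment map with compact zero fibre.*

(ii) *$U=X(L)$ for an ample $G$-line bundle $L$, and $U/\!/G$ is projective.*

(iii) *$U=X(\mu)$ for the standard moment map of an equivariant locally closed embedding of $X$ in a projective space, and $\mu^{-1}(0)$ is compact.*

*Proof.* Only (ii) $\Rightarrow$ (iii) remains to be shown. Cover $U$ by finitely many affine sets $X_{s_i}$, with $s_i$ invariant sections of $L^m$. After passing to powers, choose a finite dimensional $G$-module $\Gamma$ of sections of $L^m$ which contains the $s_i$ and embeds $X$, and such that $\Gamma/s_i$ generates $\mathbb C[X_{s_i}]$.

Let $\bar X$ be the closure of $X$ in $\mathbb P(\Gamma^*)$. Then $\bar X_{s_i}=X_{s_i}$, so $U$ is a saturated Zariski open subset of $\bar X(\mathcal O(1))$. Its quotient is complete, hence $U=\bar X(\mathcal O(1))$. By the Kempf–Ness theorem (see [M-F-K], ch. 8), this is the semistable set of the standard moment map of $\bar X$. The zero fibre of that map is compact and lies in $U\subset X$. $\square$

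## 10. Examples

Throughout this section $G=\mathbb C^*$.

The assumption on the zero fibre cannot be omitted (cf. [G1]). Let $G$ act on the second factor of $\mathbb C\times\mathbb C^*$, and take the potential $|z|^2+|w|^2+|\sin z|^2/|w|^2$. Then $X(\mu)=\{\sin z\neq0\}$, which is not Zariski open. On $X=\mathbb C^*$ the potential $|w|^2$ gives $X(\mu)=\emptyset$, whereas $X(L)=X$ for every $L$.

Concerning singularities, Greb [G2] constructed a complete Kähler surface which is not projective. In the examples below the variety itself is projective. They use the classical device of a non-torsion point on the base curve of a cone.

Consider the surface
$$X=\{w^2=(xz)^3-xz\,y^4+y^6\}\subset\mathbb P(1,1,1,3),\qquad t\cdot[x:y:z:w]=[tx:y:t^{-1}z:w].$$
It is a double plane branched along three smooth conics. It is normal, and it is singular only at $o_+=[1:0:0:0]$ and $o_-=[0:0:1:0]$. The involution $\iota:w\mapsto-w$ commutes with $G$.

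Let $C$ be the elliptic curve $v^2=u^3-u+1$, with origin $o$. Via $u=xz/y^2$ and $v=w/y^3$, each of the charts $\{x\ne0\}$ and $\{z\ne0\}$ is the affine cone over $(C,\mathcal O(o))$. So both singularities are simple elliptic. In particular they are Gorenstein and log canonical.

**Proposition 1.** *There is a moment map $\mu$ for a smooth invariant Kähler structure on $X$ such that $X(\mu)\ne X(L)$ for every $G$-line bundle $L$.*

*Proof.* The divisor of $z$ is $F_++F_-$, where $F_\pm=\{z=0,\ w=\pm y^3\}$. The curve $F_\pm$ is an orbit closure joining the smooth fixed point $p_\pm=[0:1:0:\pm1]$ to $o_+$. In the cone $\{x\neq0\}$ it is the ruling over $c_\pm=(0,\pm1)\in C$.

In the group $C$ we have $c_-=-c_+$. The point $2c_+$ has $u$-coordinate $1/4$, so $c_+$ has infinite order by the Nagell–Lutz theorem.

The two cones have trivial Picard group and class group $\mathrm{Pic}(C)/\mathbb Zo$. The chart $\{z\ne0\}$ shows that every line bundle on $X$ has the form $\mathcal O(n_+F_++n_-F_-)$. The chart $\{x\ne0\}$ then forces $(n_+-n_-)c_+=0$, i.e., $n_+=n_-$. Thus $\mathrm{Pic}(X)$ is generated by $\mathcal O(1)$. Linearisations differ by characters, so $\iota$ lifts equivariantly to every $G$-line bundle. Hence *every set $X(L)$ is $\iota$-stable*.

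The bundle $\mathcal O_C(c_+-c_-)$ has degree zero and so carries a flat metric. Choose an $S^1$-invariant metric on $\mathcal O(F_+-F_-)$ over $X_{\rm reg}$ which is the pull back of this flat metric near $o_+$ and is the trivial metric near $o_-$. Let $s$ be the canonical meromorphic section, and define outside $F_+\cup F_-$
$$\eta=dd^c\log\|s\|,\qquad \lambda(a)=\tfrac d{dt}\big|_0\log\|s\|(e^t\cdot a).$$
Both vanish near $o_\pm$. Near $F_\pm\setminus\{o_+\}$ the function $\log\|s\|\mp\log|z/y|$ is smooth. Hence $\eta$ and $\lambda$ extend smoothly, $\lambda$ is a moment map for $\eta$, and $\lambda(p_\pm)=\mp1$.

Let $\omega_0$ and $\mu_0$ be the standard data of the embedding given by $\mathcal O(3)$. Then $\mu_0(p_\pm)=0$ and $\mu_0(o_-)<0<\mu_0(o_+)$. The form $\eta$ has compact support in $X_{\rm reg}$. So, for small $\varepsilon>0$, the structure $\omega=\omega_0+\varepsilon\eta$ is Kähler, with moment map $\mu=\mu_0+\varepsilon\lambda$.

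Along $F_\pm$ the function $\mu$ increases from $\mp\varepsilon$ to $\mu_0(o_+)$. The open orbit in $F_+$ is therefore semistable, and the one in $F_-=\iota(F_+)$ is not. Hence $X(\mu)$ is not $\iota$-stable. $\square$

Now let $G$ act on $\mathbb P^2$ by $t\cdot[v_0:v_1:v_2]=[tv_0:v_1:t^{-1}v_2]$, with standard moment map $\nu$.

**Proposition 2.** *For large $R$, the quotient of the normal projective fourfold $Z=X\times\mathbb P^2$ with respect to $\mu+R\nu$ is not projective.*

*Proof.* A point is semistable if and only if the moment map is $\le0$ at its limit for $t\to0$ and $\ge0$ at its limit for $t\to\infty$. So the open set $U$ of semistable points is constructible, and hence Zariski open. For large $R$ it contains $X\times\{v_0v_2\ne0\}$. It also contains the general points of the divisors $\{v_0=0\}$ and $\{v_2=0\}$. Thus $Z\setminus U$ has codimension at least two.

Suppose that $U/\!/G$ is projective. Then $\pi:U\to U/\!/G$ is an algebraic good quotient, because this holds for every projective semistable quotient of a Zariski open subset of a normal $G$-variety ([G2], Thm. 1.2).

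Let $H$ be an ample line bundle on $U/\!/G$. The bundle $\pi^*H$ defines a class in $\mathrm{Cl}(Z)=\mathrm{Cl}(X)\oplus\mathbb Z$. Its first component is Cartier, as one sees by restricting to $X\times\{[1:1:1]\}\subset U$. Hence $\pi^*H$ extends to a line bundle $L$ on $Z$. By normality, the linearisation and the sections of all powers extend as well.

For an invariant section $s\neq 0$ of a power of $L$, the set $U_s$ is affine and its complement in $Z_s$ has codimension at least two. This forces $Z_s=U_s$. It follows that $U=Z(L)$.

The group $\mathrm{Pic}(Z)$ is generated by the bundles $\mathcal O(1)$ of the two factors. As before, $Z(L)$ is therefore stable under $\iota\times\mathrm{id}$. But its intersection with $X\times\{[0:1:0]\}$ is $X(\mu)$, which is not $\iota$-stable. This is a contradiction. $\square$

## References

[D] Demailly, J.-P.: *Regularization of closed positive currents and intersection theory.* J. Algebraic Geom. 1, 361–409 (1992)

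[E1] Ein, L.; Lazarsfeld, R.; Mustaţă, M.; Nakamaye, M.; Popa, M.: *Asymptotic invariants of base loci.* Ann. Inst. Fourier 56, 1701–1734 (2006)

[E2] Ein, L.; Lazarsfeld, R.; Mustaţă, M.; Nakamaye, M.; Popa, M.: *Restricted volumes and base loci of linear series.* Amer. J. Math. 131, 607–651 (2009)

[G1] Greb, D.: *Projectivity of analytic Hilbert and Kähler quotients.* Trans. Amer. Math. Soc. 362, 3243–3271 (2010)

[G2] Greb, D.: *Compact Kähler quotients of algebraic varieties and Geometric Invariant Theory.* Adv. Math. 224, 401–431 (2010)

[H-H] Heinzner, P.; Huckleberry, A. T.: *Kählerian potentials and convexity properties of the moment map.* Invent. Math. 126, 65–84 (1996)

[H-H-L] Heinzner, P.; Huckleberry, A. T.; Loose, F.: *Kählerian extensions of the symplectic reduction.* J. reine angew. Math. 455, 123–140 (1994)

[H-L] Heinzner, P.; Loose, F.: *Reduction of complex Hamiltonian $G$-spaces.* Geom. Funct. Anal. 4, 288–297 (1994)

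[H-M] Heinzner, P.; Migliorini, L.: *Projectivity of moment map quotients.* Osaka J. Math. 38, 167–184 (2001); arXiv:dg-ga/9712008

[K-M] Kollár, J.; Mori, S.: *Classification of three-dimensional flips.* J. Amer. Math. Soc. 5, 533–703 (1992)

[K-V] Kresch, A.; Vistoli, A.: *On coverings of Deligne–Mumford stacks and surjectivity of the Brauer map.* Bull. London Math. Soc. 36, 188–192 (2004)

[L] Lerman, E.: *Symplectic cuts.* Math. Res. Lett. 2, 247–258 (1995)

[M-T] Martens, J.; Thaddeus, M.: *On non-Abelian symplectic cutting.* Transform. Groups 17, 1059–1084 (2012)

[M-F-K] Mumford, D.; Fogarty, J.; Kirwan, F.: Geometric Invariant Theory. 3rd ed., Springer, 1994

[Mu] Mundet i Riera, I.: *A Hitchin–Kobayashi correspondence for Kähler fibrations.* J. reine angew. Math. 528, 41–80 (2000)

[N] Namikawa, Y.: *Projectivity criterion of Moishezon spaces and density of projective symplectic varieties.* Internat. J. Math. 13, 125–135 (2002)

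[S] Sjamaar, R.: *Holomorphic slices, symplectic reduction and multiplicities of representations.* Ann. of Math. 141, 87–129 (1995)
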